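\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{}[section]
\newcommand{\Proof}{\noindent{\bf Proof.}\ \ }
\newcommand{\bbox}{\hfill\rule{4pt}{8pt}\bigbreak}
\newcommand{\claim}[2]{\medskip\noindent(#1) {\em #2}\medskip}

\title{Disjoint paths in digraphs with no large induced matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For fixed $k$, the $k$ vertex-disjoint directed paths problem is known to be solvable in polynomial time in digraphs whose vertex set is a union of boundedly many cliques. We prove that it is enough to exclude a large induced matching from the underlying graph. We also prove that the problem is NP-complete, with $k=2$, if we exclude instead two disjoint three-vertex paths as an induced subgraph. This gives a dichotomy. For a connected graph $F$, the problem is solvable in polynomial time in $mF$-free digraphs for all fixed $k,m$ if $F$ has at most two vertices, and otherwise it is NP-complete already for $k=m=2$.
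\end{abstract}

\section{Introduction}

A {\em linkage} in a digraph $G$ is a finite set $L$ of pairwise vertex-disjoint directed paths, called its {\em members}, and $V(L)$ is the set of their vertices. We call $L$ {\em minimum} if no linkage with fewer vertices joins the same ordered pairs. In the {\em $k$ vertex-disjoint paths problem} we are given distinct vertices $s_1,t_1,\ldots,s_k,t_k$, and asked for a linkage with a member from $s_i$ to $t_i$ for each $i$. Two pairs already make this NP-complete, by a theorem of Fortune, Hopcroft and Wyllie~\cite{FHW}. Which restrictions on $G$ make it tractable?

Paths in digraphs are directed. Digraphs have no loops or parallel edges, though both $uv$ and $vu$ may be edges, and they are finite except for the limit used in sections 4 and 5. The words ``adjacent'', ``clique'', ``stable'' and ``induced'' refer to the underlying graph. Two subgraphs are {\em anticomplete} if they are disjoint and no edge joins them. A digraph is {\em $H$-free} if its underlying graph has no induced subgraph isomorphic to the graph $H$, and $mF$ denotes the disjoint union of $m$ copies of $F$.

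Chudnovsky, Scott and Seymour solved the problem for semicomplete digraphs~\cite{CSS1}, and then proved the following~\cite{CSS2}.

\begin{thm}\label{css}
For fixed $k$ and $c$, the $k$ vertex-disjoint paths problem can be solved in polynomial time in digraphs given with a partition of the vertex set into $c$ cliques.
\end{thm}

They asked whether bounded stability number is enough, as it is for edge-disjoint paths~\cite{FS}, and suspected that it is not. The question is listed as open in~\cite{GLS}. The problem is also listed as open for {\em split} digraphs, those whose vertex set is the union of a clique and a stable set, even with $k=2$~\cite{split}. Neither class contains a large induced matching, and our main result is that nothing more is needed.

\begin{thm}\label{main}
For all fixed $k$ and $m$, the $k$ vertex-disjoint paths problem can be solved in polynomial time in $mK_2$-free digraphs.
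\end{thm}

This answers both questions, and it applies to many digraphs that are far from any union of a few cliques. For example, it applies whenever the underlying graph is a union of boundedly many $2K_2$-free graphs, such as complete multipartite graphs, split graphs and half graphs, overlapping and directed in any way.

Can the edge $K_2$ be replaced by a larger connected graph? The three-vertex path $K_{1,2}$ is already too large.

\begin{thm}\label{hard}
The two vertex-disjoint paths problem is NP-complete in $2K_{1,2}$-free digraphs.
\end{thm}

A connected graph with at least three vertices contains an induced $K_{1,2}$ or a triangle, and triangles can be removed from any instance by subdividing its edges. So we obtain:

\begin{thm}\label{dichotomy}
Let $F$ be a connected graph. If $|V(F)|\le 2$, then for all fixed $k,m$ the $k$ vertex-disjoint paths problem can be solved in polynomial time in $mF$-free digraphs. If $|V(F)|\ge 3$, it is NP-complete in $mF$-free digraphs even when $k=m=2$.
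\end{thm}

We prove a little more than \ref{main}. A path with vertices $v_1,\ldots,v_n$ in order is {\em minimal} if $G$ has no edge $v_iv_j$ with $j\ge i+2$. For $d\ge2$, say $G$ is {\em $(d,m)$-dense} if it does not contain a $d$-vertex minimal path and $m$ edges, all pairwise anticomplete. Every $mK_2$-free digraph is $(2,m)$-dense. The $d$-path-dominant digraphs of~\cite{CSS1} are $(d,1)$-dense, so the following also contains the theorem for those digraphs.

\begin{thm}\label{general}
For all fixed $k,d,m$ there is a polynomial-time algorithm that solves the $k$ vertex-disjoint paths problem in $(d,m)$-dense digraphs, and finds a minimum linkage when a linkage exists.
\end{thm}

The degree of the polynomial comes from a compactness argument, and we give no explicit bound on it. It cannot be an absolute constant unless $\mathrm{FPT}=\mathrm{W}[1]$, since the problem in \ref{css} is W[1]-hard with parameter $k+c$~\cite{GLS}.

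\section{Telling the parts of a linkage apart}

The algorithms of~\cite{CSS1,CSS2} build a minimum linkage $L$ gradually. They cannot remember all the vertices used so far. Instead they remember a set, from a family of polynomial size, that contains the part of $L$ already built and avoids the rest. We keep this idea, but we must change both the family of sets and the order in which $L$ is built.

Here is the difficulty, which arises even in split digraphs. Two members $P,Q$ of $L$ may compete for many vertices, each of which could serve as one step of either path, and they may meet these vertices in opposite orders. (Paths running against each other like this appear in an example of Fomin and Pilipczuk~\cite{FP}.) There can be exponentially many ways to share the vertices out, so the beginning of $P$ has to be built together with the end of $Q$. With more paths there are more such requirements, and we must show that they can all be met.

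We start with the family of sets. Let $Z\subseteq V(G)$ be finite. Two vertices $u,v$ are {\em $0$-alike over $Z$} if for every $z\in Z$, we have $u=z$ exactly when $v=z$, and $uz$ is an edge exactly when $vz$ is, and $zu$ is an edge exactly when $zv$ is. They are {\em $(j+1)$-alike over $Z$} if they are $j$-alike, every out-neighbour of either is $j$-alike to some out-neighbour of the other, and the same holds for in-neighbours. They are {\em alike over $Z$} if they are $|Z|$-alike over $Z$.

The classes of this last relation are the {\em $Z$-types}. Their number is bounded by a function of $|Z|$, and enlarging $Z$ refines them. We say $Z$ {\em separates} two sets of vertices if no $Z$-type meets both.

An {\em interval} of $L$ is a subpath of one of its members. Let $Y\subseteq V(L)$ and $c\ge1$. Deleting $Y$ breaks $L$ into intervals. Say two of them are {\em tied} if no set of at most $c$ vertices of $G$ separates them. The graph of ties has these intervals as its vertices, and a {\em $(Y,c)$-block} is the set of all vertices in the intervals of one of its components. If $Y\subseteq Y'$, then every $(Y',c)$-block is a subset of a $(Y,c)$-block. Our key lemma is:

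\begin{thm}\label{key}
For all $k,d,m$ there exists $c\ge 1$ with the following property. Let $L$ be a minimum linkage with $k$ members in a $(d,m)$-dense digraph, and let $W\subseteq V(L)$. Then there exists $Y\subseteq V(L)$ with $|Y|\le c$ such that every $(Y,c)$-block contains at most $|W|/2$ vertices of $W$.
\end{thm}

In section 3 we describe a pattern of short paths that would allow $L$ to be shortened. In section 4 we pass to a limit of counterexamples to \ref{key}, and show that places on $L$ that cannot be separated are joined by many short paths. In section 5 we show that these paths must form the forbidden pattern. The algorithm is in section 6, and \ref{hard} is proved in section 7.

\section{Shortening a linkage}

Fix $k,d,m$, let $G$ be $(d,m)$-dense, and let $L$ be a minimum linkage in $G$ with $k$ members. These members are minimal paths, so we have:

\begin{thm}\label{chords}
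Take $m+1$ intervals of one member of $L$, each with $d$ vertices, no two intersecting or consecutive. Then some two are joined by an edge, and every such edge goes from the later interval to the earlier.
\end{thm}

By Ramsey's theorem, a sufficiently long list of such intervals therefore has a long sublist that is pairwise joined, and an infinite list has an infinite one.

An {\em ear} is a path of length one or two with both ends in $V(L)$ and no other vertex in $V(L)$. Its first vertex is its {\em tail} and its last is its {\em head}.

A {\em frame of order $r$} consists of disjoint intervals $Q_1,\ldots,Q_r$, each divided into an earlier {\em left half} and a later {\em right half}. (They need not have the same size.) If $u,v$ lie in the same half, $v$ is {\em inside} $u$ if $v$ is strictly nearer than $u$ to the place where the two halves meet. A {\em layer} is a finite set of disjoint ears, with ends in the frame, that satisfies the following two conditions.
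\begin{itemize}
\item[(L1)] To each half $\alpha$ is assigned an ear of the layer, its {\em pointer}. One end of the pointer, the {\em root} of $\alpha$, lies in $\alpha$; it is the tail if $\alpha$ is a left half, and the head otherwise. The other end, the {\em tip}, lies in some half $\phi(\alpha)$, at least $d+1$ steps inside the root of $\phi(\alpha)$.
\item[(L2)] Form a digraph on the halves, with an edge $\alpha\beta$ when some ear of the layer has tail in $\alpha$ and head in $\beta$. This digraph has a path from every right half to every left half.
\end{itemize}
A sequence of layers is {\em nested} if all their ears are disjoint and, in each half, the ends of the ears of each layer are inside those of the layer before.

\begin{thm}\label{reroute}
For every $r$ there exists $N$, depending only on $r,d,m$, such that no frame of order $r$ has $N$ nested layers.
\end{thm}
\Proof Suppose we have $N$ nested layers, with $N$ very large. Passing to a subsequence, we may assume that $\phi$ and the digraph in (L2) are the same for all of them. The first step is the rotation argument of~\cite{CSS1}.

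\claim{1}{Every cycle of the map $\phi$ contains both a left half and a right half.}

Suppose that $s$ left halves form a cycle of $\phi$. In each of these halves, and for each of the first $s$ layers, delete the edges and interior vertices of the interval from the root to the tip of the pointer coming from the previous half in the cycle. Add the pointers of these halves in these layers. Each layer moves the paths one place round the cycle, so after $s$ layers each is back where it began. We obtain a linkage joining the same pairs as $L$. Each pointer adds at most one vertex, and each deleted interval removes at least two, a contradiction. For right halves, reverse all edges. This proves (1).

\medskip
Let $F(\alpha,n)$ be the $d$-vertex interval of $\phi(\alpha)$ that runs outwards from the tip of the pointer of $\alpha$ in layer $n$. It lies inside the root of $\phi(\alpha)$ in that layer. By \ref{chords} and Ramsey's theorem, we may assume that for each $\alpha$ the intervals $F(\alpha,1),\ldots,F(\alpha,N)$ are pairwise joined.

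Put $\ell(\alpha)=1$ if $\alpha$ is on a cycle of $\phi$. List the other halves so that for each of them, $\alpha$ say, $\phi(\alpha)$ is on a cycle or earlier in the list, and put $\ell(\alpha)=jr+1$ for the $j$th. Thus $\ell(\phi(\alpha))\le\ell(\alpha)$ always. The {\em door} of $\alpha$ is its root in layer $\ell(\alpha)$.

Let $\alpha$ be a left half, let $\alpha_i=\phi^i(\alpha)$, and let $j$ be least such that $\alpha_j$ is a right half. By (1), $j$ exists, $\alpha_0,\ldots,\alpha_j$ are distinct, and $j\le r$. Define a path $T(\alpha)$ as follows. It starts at the door of $\alpha$. For $i=0,\ldots,j-1$ it takes the pointer of $\alpha_i$ in layer $\ell(\alpha)+i$, moving along $L$ from each tip to the next root. After the last pointer it ends with $F(\alpha_{j-1},\ell(\alpha)+j-1)$.

For a right half $\alpha$, define $T(\alpha)$ in the same way, exchanging left and right and moving against the edges. Then $T(\alpha)$ is a path that ends at the door of $\alpha$. Only the first $2r^2$ layers are used.

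\claim{2}{The paths $T(\alpha)$ are pairwise disjoint. Apart from its own door, every vertex of $T(\alpha)$ in $V(L)$ is inside the door of the half containing it.}

Let {\em zone $n$} of a half consist of the vertices inside its root in layer $n$, but not inside its root in layer $n+1$. For $i\ge1$, $T(\alpha)$ meets $\alpha_i$ only in zone $\ell(\alpha)+i-1$. Since $\ell(\alpha_i)\le\ell(\alpha)$, the second assertion follows. If $T(\alpha),T(\beta)$ meet the same zone of the same half, or use the same pointer, then $\ell(\alpha)=\ell(\beta)$ and $\phi^i(\alpha)=\phi^i(\beta)$ for some $i$. Since $\ell$ is injective off the cycles of $\phi$, and $\phi$ is injective on them, it follows that $\alpha=\beta$. This proves (2).

\medskip
Choose integers $\mu_1,\ldots,\mu_r$ with $\mu_1>2r^2+2r+2$ and $\mu_{i+1}>\mu_i+4r+4$. Let $\alpha,\beta$ be the left and right halves of $Q_i$. The path $T(\alpha)$ ends with some $F(\gamma,n)$ in a right half, and $T(\beta)$ begins with some $F(\delta,n')$ in a left half. Take a path from $\phi(\gamma)$ to $\phi(\delta)$ in the digraph of (L2). We use it to join the two doors of $Q_i$, as follows.
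\begin{itemize}
\item Follow $T(\alpha)$, and leave it by an edge from $F(\gamma,n)$ to $F(\gamma,\mu_i)$. We count this as arriving in $\phi(\gamma)$ in layer $\mu_i$.
\item After arriving in a half other than $\phi(\delta)$ in layer $\nu$, move forwards along $L$ to an ear leading to the next half of the path, and take it. Use an ear of layer $\nu+1$ if the present half is a left half, and of layer $\nu-1$ otherwise.
\item After arriving in $\phi(\delta)$ in layer $\nu$, move forwards to $F(\delta,\nu+1)$, take an edge to $F(\delta,n')$, and finish along $T(\beta)$.
\end{itemize}
The edges in the first and last steps have the right direction, by \ref{chords}. Between these two edges we visit each half at most once, and we stay between layers $\mu_i-2r-1$ and $\mu_i+2r+1$. With (2), this shows that we have $r$ disjoint paths, whose internal vertices are inside the doors or not in $V(L)$.

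For each $i$, replace the interval between the doors of $Q_i$ by the new path. This gives a linkage joining the same pairs as $L$. It uses at most $4r^2$ ears, and so at most $4r^2$ vertices not in $V(L)$. But it avoids the roots in all layers after layer $\mu_r+2r+1$. For large $N$ this contradicts that $L$ is minimum. This proves \ref{reroute}.~\bbox

\section{Passing to a limit}

In this section and the next, we assume that \ref{key} is false for $k,d,m$. For each $c$ let $(G_c,L_c,W_c)$ be a counterexample. Then $|W_c|>c$, since otherwise we could take $Y=W_c$. Let $(G,L,W)$ be their ultraproduct, with respect to a non-principal ultrafilter on the positive integers.

A set is {\em internal} if it is an ultraproduct of sets. We use \L o\'s's theorem (see~\cite{CK}): a first-order statement about finitely many vertices and internal sets holds in the ultraproduct if and only if it holds in almost all the factors. In particular:
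\begin{itemize}
\item $G$ is $(d,m)$-dense, the members of $L$ are minimal, and \ref{chords} and \ref{reroute} hold for $L$;
\item every nonempty internal set of vertices of a member of $L$ has a first and a last element;
\item whether a given finite set separates two given intervals is a first-order statement.
\end{itemize}
Intervals still have first and last vertices, but may now be infinite. The word ``finite'' keeps its usual meaning.

A {\em gap} $p$ is a partition of a member of $L$ into a nonempty initial part $p^-$ with no last vertex and a nonempty final part $p^+$ with no first vertex. We call $p^-,p^+$ the {\em left} and {\em right sides} of $p$. A {\em neighbourhood} of $p$ is an interval meeting both sides.

Inserting its gaps makes each member of $L$ a complete linear order with two ends. So the vertices and gaps of $L$ form a compact Hausdorff space, in which the intervals, with their gaps, are a base of sets that are both open and closed. The vertices are isolated points, so the set of gaps is compact as well.

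\begin{thm}\label{both}
If an internal set $S$ meets every neighbourhood of a gap $p$, then it meets every neighbourhood of $p$ on both sides of $p$.
\end{thm}
\Proof Let $I$ be a neighbourhood. If the first vertex of $S\cap I$ were in $p^+$, the part of $I$ before it would be a neighbourhood disjoint from $S$. Similarly the last vertex of $S\cap I$ is not in $p^-$. This proves \ref{both}.~\bbox

A {\em window} for finitely many gaps consists of disjoint neighbourhoods of them, together with a finite set of forbidden vertices. An ear is {\em in} the window if it has no forbidden vertex and its ends lie in these neighbourhoods. Within a window, a ``side'' of a gap means the part of its neighbourhood on that side. Any two windows have a common refinement.

Let $p,q$ be distinct gaps. We write $p\to q$ if every window has an ear from the neighbourhood of $p$ to that of $q$, and we define $\alpha\to\beta$ for sides in the same way. A {\em parallel pair} consists of two disjoint ears, from $t_1$ to $h_1$ and from $t_2$ to $h_2$, where $t_2$ is at least $d+1$ steps after $t_1$ and $h_2$ is at least $d+1$ steps after $h_1$. We write $p\Rightarrow q$ if every window has a parallel pair from the neighbourhood of $p$ to that of $q$.

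Let $S,S_0$ be finite sets of sides. We say $S$ is {\em supported by} $S_0$ if every window contains disjoint ears, one for each $\alpha\in S\setminus S_0$ and again called its {\em pointer}, such that:
\begin{itemize}
\item the {\em root} of the pointer is in $\alpha$, and is its tail if $\alpha$ is a left side and its head otherwise;
\item the other end, the {\em tip}, is in a side $\beta\in S\cup S_0$; and if $\beta\notin S_0$, the tip is at least $d+1$ steps nearer to the gap than the root in $\beta$.
\end{itemize}

Support is transitive: if $S$ is supported by $S_0$, and $S'$ by a subset of $S\cup S_0$, then $S\cup S'$ is supported by $S_0$. To see this, choose the pointers for $S$ first. Then choose those for $S'$ in a smaller window that avoids them and lies at least $d+1$ steps nearer to the gaps than all their ends, and discard the new pointers of sides in $S\cup S_0$.

Also, if every window has a parallel pair from $p^-$ to $q^+$, then $\{p^-,q^+\}$ is supported by $\emptyset$. The first ear of the pair is the pointer of $p^-$, and the second is the pointer of $q^+$.

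\begin{thm}\label{rules}
Let $p,q$ be distinct gaps.
\begin{itemize}
\item[{\rm(a)}] If $p\to q$, then $p^-\to\beta$ for some side $\beta$ of $q$, and $\alpha\to q^+$ for some side $\alpha$ of $p$. Hence $\{p^-\}$ is supported by $\{q^-,q^+\}$, and $\{q^+\}$ by $\{p^-,p^+\}$.
\item[{\rm(b)}] If $p\Rightarrow q$, then either $\{p^-,q^+\}$ is supported by $\emptyset$, or else $\{p^-\}$ is supported by $\{q^-\}$ and $\{q^+\}$ is supported by $\{p^+\}$.
\end{itemize}
\end{thm}
\Proof In any window, the tails of the ears from $p$ to $q$ form an internal set meeting every neighbourhood of $p$. By \ref{both}, one of them is in $p^-$. Since windows have common refinements, one side of $q$ works for all windows. The statement about heads is similar, so (a) holds.

For (b), we are done if $p^-\to q^-$ and $p^+\to q^+$. Suppose that some window has no ear from $p^-$ to $q^-$. In any refinement of it, \ref{both} gives a parallel pair with $t_2\in p^-$. Then both tails are in $p^-$, and so both heads are in $q^+$. Thus $\{p^-,q^+\}$ is supported by $\emptyset$. If instead some window has no ear from $p^+$ to $q^+$, apply \ref{both} to $h_1$ in the same way. This proves \ref{rules}.~\bbox

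Next we use density. Fix an ultrafilter on some index set, and let ``almost all $\lambda$'' refer to it. A family $(e_\lambda)$ {\em converges} to a gap if each neighbourhood of the gap contains $e_\lambda$ for almost all $\lambda$.

\begin{thm}\label{dominate}
Let $(e_\lambda)$ be a family of edges of $L$ converging to a gap $q$. Every neighbourhood $I$ of $q$ contains a vertex $y\in q^-$ such that, for almost all $\lambda$, there is an edge from an end of $e_\lambda$ to $y$. Consequently $q^+\to q^-$ for every gap $q$.
\end{thm}
\Proof Suppose there is no such $y$. Since the members of $L$ are minimal, each vertex of $I\cap q^-$ is then anticomplete to $e_\lambda$ for almost all $\lambda$. Choose a $d$-vertex interval $F$ in $I\cap q^-$. Suppose we have chosen edges $f_1,\ldots,f_j$ of $I$ on the left of $q$, such that $F,f_1,\ldots,f_j$ are pairwise anticomplete. The set of edges of $I$ anticomplete to all of these is internal, and contains $e_\lambda$ for almost all $\lambda$. By \ref{both}, it contains an edge $f_{j+1}$ on the left of $q$. On reaching $f_m$ we contradict that $G$ is $(d,m)$-dense.

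For the last statement, take any family converging to $q$, and apply \ref{both} to the set of in-neighbours of $y$. This proves \ref{dominate}.~\bbox

Two gaps $p,q$ are {\em twins} if no finite set separates a neighbourhood of $p$ from a neighbourhood of $q$. Every gap is its own twin. The components of the twin relation are called {\em classes}. The next result turns the failure to separate two gaps into ears between them.

\begin{thm}\label{twins}
Let $p,q$ be distinct twins. Either $p\to q$, or $p\to w\Rightarrow q$ for some twin $w\ne p,q$ of $q$. Also, either $q\to p$, or $q\Rightarrow w'\to p$ for some twin $w'\ne p,q$ of $q$.
\end{thm}
\Proof The second statement is the first with all edges reversed, so we prove the first. Let $\lambda$ range over the triples $(Z,I,J)$, where $Z\subseteq V(G)$ is finite and nonempty, and $I,J$ are neighbourhoods of $p,q$. For each $\lambda$ choose $x_\lambda\in I$ and $v_\lambda\in J$ that are alike over $Z$. Fix an ultrafilter such that, for each $(Z_0,I_0,J_0)$, almost all triples satisfy $Z\supseteq Z_0$, $I\subseteq I_0$ and $J\subseteq J_0$. Thus $(x_\lambda)$ converges to $p$ and $(v_\lambda)$ to $q$. Let $v_\lambda'$ be the successor of $v_\lambda$ in $L$, which exists for almost all $\lambda$.

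Call a family of vertices $(u_\lambda)$ {\em heavy} if every neighbourhood of $q$ contains a vertex $y$ such that $u_\lambda y$ is an edge for almost all $\lambda$. By \ref{dominate}, one of $(v_\lambda)$, $(v'_\lambda)$ is heavy; for if each failed in some neighbourhood, both would fail in the intersection. If $(v_\lambda)$ is heavy then so is $(x_\lambda)$, since each fixed $y$ belongs to $Z$ for almost all $\lambda$. In that case $p\to q$. So we assume that $(v'_\lambda)$ is heavy.

Choose an out-neighbour $a_\lambda$ of $x_\lambda$ that is $(|Z|-1)$-alike to $v'_\lambda$ over $Z$. For each fixed finite set, $a_\lambda$ and $v'_\lambda$ are alike over that set for almost all $\lambda$. Hence $(a_\lambda)$ is heavy, and each fixed vertex differs from $a_\lambda$ for almost all $\lambda$. If $a_\lambda\notin V(L)$ for almost all $\lambda$, the ears $x_\lambda a_\lambda y$ show that $p\to q$.

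Otherwise, by compactness, $(a_\lambda)$ converges to a gap $w$, and $w$ is a twin of $q$. If $w=q$, the edges $x_\lambda a_\lambda$ show that $p\to q$; and if $w=p$, the edges $a_\lambda y$ do. If $w\ne p,q$, the edges $x_\lambda a_\lambda$ show that $p\to w$. Moreover, in any window we may choose two of the vertices $y$ far apart, and then two of the vertices $a_\lambda$ far apart, each with edges to both. Thus $w\Rightarrow q$. This proves \ref{twins}.~\bbox

We deduce:

\begin{thm}\label{spread}
Let $p$ belong to a class $C$. Every finite subset of $C$ is contained in a finite set $K\subseteq C$ with $p\in K$, such that $K$ is strongly connected under $\to$, and the set of all sides of gaps in $K$ is supported by $\{p^-,p^+\}$.
\end{thm}
\Proof By transitivity, it suffices to find such a set $K$ containing a given twin $q\ne p$ of $p$. Let $K$ consist of $p,q$ and whichever of $w,w'$ are needed in \ref{twins}. It is strongly connected. We start from $\{p^-,p^+\}$ and add sides of gaps in $K$, keeping the set supported by $\{p^-,p^+\}$.

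If $p\to q$, we add $q^+$ by \ref{rules}(a). Otherwise we add $w^+$ by \ref{rules}(a), and then $q^+$ by \ref{rules}(b). Similarly, if $q\to p$ we add $q^-$; and otherwise we add the left side of $w'$, and then $q^-$. Finally, \ref{rules}(b) lets us add $w^-$, since we have $q^-$, and the right side of $w'$, since we have $q^+$. This proves \ref{spread}.~\bbox

\section{The key lemma}

We apply \ref{reroute} twice, first to bound the size of the classes, and then to show that nearby classes are consistently ordered.

\begin{thm}\label{finite}
Every class has at most $2mk$ gaps.
\end{thm}
\Proof Say a vertex is {\em attached} to a gap if it has an out-neighbour in every neighbourhood of the gap. If $g,g'$ are gaps of one member of $L$, with $g$ earlier, write $g'\succ g$ if every neighbourhood of $g'$ contains a vertex on the left of $g'$ that is attached to $g$. By \ref{both}, every window then has a parallel pair from the left side of $g'$ to the right side of $g$. So these two sides together are supported by $\emptyset$.

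\claim{1}{Among any $m+1$ gaps of one member of $L$, there are two with $g'\succ g$.}

Suppose not, and take the gaps from last to first. On the left of each, we can choose a $d$-vertex interval so close to the gap that none of its vertices is attached to an earlier one of these gaps, and no interval already chosen has an edge to it. This contradicts \ref{chords}, and so proves (1).

\medskip
A class with more than $2mk$ gaps has $2m+1$ on one member of $L$. The relation $\succ$ on them has no stable set of size $m+1$, by (1), and so it has a two-edge path $g''\succ g'\succ g$. Thus both sides of $g'$ belong to a set of sides of these three gaps that is supported by $\emptyset$. By \ref{spread} with $p=g'$, and transitivity, there is a finite set $K$ of gaps, strongly connected under $\to$, whose set of sides is supported by $\emptyset$.

In any window for $K$, choose pointers for all these sides. Add an ear from $p^+$ to $p^-$ for each $p\in K$, by \ref{dominate}. Add an ear from $p^-$ to a side of $q$ whenever $p,q\in K$ and $p\to q$, by \ref{rules}(a). All these ears can be chosen disjoint, and they satisfy (L1) and (L2), with the sides as halves. Repeating this in smaller and smaller windows gives arbitrarily many nested layers for a frame of order $|K|$. (Divide each interval of the frame at an edge between the ends chosen on its two sides.) This contradicts \ref{reroute}, and so proves \ref{finite}.~\bbox

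The twin relation is closed, directly from its definition. In a compact Hausdorff space, a composition of closed relations is closed. So by \ref{finite}, the relation of being in the same class is closed.

A {\em neighbourhood} of a class $C$ is a union $U$ of disjoint neighbourhoods of its gaps. The union of all classes not contained in $U$ is closed and disjoint from $C$. Hence there is a smaller neighbourhood $U'$ such that every class meeting $U'$ is contained in $U$.

Each $p\in C$ divides its neighbourhood into two {\em collars}, and we regard $p$ as lying in both. Within a collar, ``near'' and ``far'' refer to the position relative to $p$. A {\em step} in $U$ is a pair $(g,g')$ of gaps in one collar, with $g'$ strictly nearer than $g$. A {\em circuit} in $U$ is a cyclic sequence of one or more classes, with a step from a member of each to a member of the next. No step starts in $C$, so $C$ is in no circuit.

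\begin{thm}\label{nocircuit}
Every class $C$ has a neighbourhood with no circuit.
\end{thm}
\Proof Suppose not, and fix a neighbourhood $U$ of $C$. By the remarks above, we can choose circuits $1,2,\ldots$ successively, with the following properties. The union $\Sigma_n$ of the classes in the $n$th circuit lies in $U$. The gaps in $\Sigma_1,\Sigma_2,\ldots$ have neighbourhoods within their collars, no two intersecting or consecutive. In each collar, the neighbourhoods for $\Sigma_{n+1}$ are nearer than those for $\Sigma_n$.

Passing to a subsequence, we may assume that all the sets $\Sigma_n$ meet the same collars, say $r$ of them. In each of these collars, and for each $n$, choose a $d$-vertex interval in a neighbourhood for $\Sigma_n$. By \ref{chords} and Ramsey's theorem, we may assume that the chosen intervals in each collar are pairwise joined.

Let $N$ be as in \ref{reroute}. In each of the $r$ collars, take the interval spanning the neighbourhoods for $\Sigma_1,\ldots,\Sigma_{2N}$, and divide it between $\Sigma_N$ and $\Sigma_{N+1}$ into a far half and a near half. This is a frame of order $r$. For $1\le n\le N$ we construct a layer, using the neighbourhoods for $\Sigma_n$ in the far halves, and those for $\Sigma_{2N+1-n}$ in the near halves.

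First, for each $n$ and each collar, take an edge joining the intervals chosen for $\Sigma_n$ and $\Sigma_{2N+1-n}$. It goes from the right half to the left half. All the remaining ears come from windows, so we can choose them one after another, disjoint from each other and from these edges.

\claim{1}{There are pointers satisfying {\rm(L1)}.}

Each class $K$ of the $n$th circuit has a member $b_K$ that is the second term of a step of the circuit. Thus $b_K$ is not the farthest gap of $\Sigma_n$ in its collar. By \ref{spread}, the sides of the gaps in $K$ are supported by the two sides of $b_K$. Choose the corresponding pointers, for all these classes $K$.

Now let $g$ be the farthest gap of $\Sigma_n$ in some collar. It is none of the gaps $b_K$, so its side facing away from $C$ has a pointer. We make this the pointer of the far half of the collar. Its root is a tail if that half is a left half, and a head otherwise, as required. Its tip is on a side of a gap of $\Sigma_n$, in some far half. If that side contains the root of the half, then the tip is at least $d+1$ steps inside the root, by the definition of support. If not, the tip is inside the root and there is a gap between them, so the same is true.

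For the near halves, use $\Sigma_{2N+1-n}$ in the same way, with the first terms of steps, the nearest gap in each collar, and its side facing $C$. This proves (1).

\medskip
Each class is strongly connected under $\to$, by \ref{spread}, and consecutive classes of a circuit meet a common collar. So we can add ears to the $n$th layer that make the far halves strongly connected in the digraph of (L2), and do the same for the near halves. Each collar also has an edge from its right half to its left half. Hence (L2) holds: from the right half of one collar we can reach both halves of that collar, and from these we can reach every half.

These $N$ layers are nested, contrary to \ref{reroute}. This proves \ref{nocircuit}.~\bbox

\begin{thm}\label{closed}
Every neighbourhood of a class $C$ contains a neighbourhood $X$ of $C$ such that some finite set separates $X$ from $V(L)\setminus X$.
\end{thm}
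\Proof By \ref{nocircuit}, we may assume that the given neighbourhood $U$ has no circuit. For gaps $g,g'$, write $g\le g'$ if $g'$ can be reached from $g$ by a sequence of steps and moves within classes. Since there is no circuit, $g'\not\le g$ whenever $(g,g')$ is a step.

Suppose that a sequence uses a step $(g_1,g_1')$, and later a step $(g_2,g_2')$ in the same collar. Then $g_2'$ is strictly nearer than $g_1$, since otherwise $g_1'\le g_2'\le g_1$. So the sequence can be shortened, by using the step $(g_1,g_2')$. Thus at most one step in each collar is needed. The relation ``step or equality'' is closed, and so $\le$ is a finite union of finite compositions of closed relations, and is closed.

We maintain two disjoint closed sets of gaps $A,B$, where $A$ is closed downwards under $\le$ and $B$ upwards. Initially $B=C$, and $A$ consists of the gaps that are $\le$ some gap outside $U$. Consider the collars one at a time. In the current collar, every gap of $A$ is farther than every gap of $B$. Since both sets are closed, there is a vertex $z$ of the collar such that no gap nearer than $z$ is in $A$, and no gap farther than $z$ is in $B$. Add to $A$ every gap $\le$ a gap of the collar farther than $z$, and add to $B$ every gap $\ge$ a gap of the collar nearer than $z$.

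The two sets are still closed. They are also still disjoint. The gaps added to each avoid the old value of the other, by the choice of $z$; and a gap added to both would give $g'\le g$ for some step $(g,g')$.

For each $p\in C$, take the interval between the vertices $z$ chosen in its two collars, and let $X$ be the union of these intervals. The gaps in $X$ belong to $B$, and all others belong to $A$. So no gap in $X$ is a twin of a gap outside $X$.

Hence every point of $X$ and every point outside $X$, vertex or gap, lie in two intervals that are separated by a finite set. (If one of the points is a vertex $v$, use the set $\{v\}$.) By compactness, finitely many such pairs of intervals cover all pairs of points. The union of their separating sets separates $X$ from $V(L)\setminus X$. This proves \ref{closed}.~\bbox

\noindent{\bf Proof of \ref{key}.}\ \ Since $|W_c|>c$, we can partition $L$ into finitely many intervals, each containing at most $|W|/(4mk)$ vertices of $W$. (Sizes here are ultraproducts of the sizes in the factors.) Every gap lies in one of these intervals. By \ref{finite} and \ref{closed}, every class therefore has a neighbourhood $X$ that contains at most $|W|/2$ vertices of $W$, and is separated from $V(L)\setminus X$ by a finite set.

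By compactness, finitely many of these neighbourhoods, say $X_1,\ldots,X_s$, cover all but finitely many vertices of $L$. Let $Y$ consist of the uncovered vertices and the ends of all the intervals making up $X_1,\ldots,X_s$. Each interval left by deleting $Y$ is contained in or disjoint from each $X_i$.

By \L o\'s's theorem, the same statements hold in almost all the factors. Choose such a factor, with $c$ at least $|Y|$ and at least the size of each separating set. In it, no interval within $X_i$ is tied to one outside $X_i$. So every $(Y,c)$-block is contained in some $X_i$, and has at most $|W_c|/2$ vertices of $W_c$. This contradicts the choice of $(G_c,L_c,W_c)$, and so proves \ref{key}.~\bbox

\section{The algorithm}

From now on all digraphs are finite. Let $c$ be as in \ref{key}, let $M=c(k+3c+3)^2+3c+3$, and let $L$ be a minimum linkage with $k$ members in a $(d,m)$-dense digraph $G$. A set $B\subseteq V(L)$ is {\em simple} if it is a union of at most $M$ intervals, and some set of at most $M$ vertices separates it from $V(L)\setminus B$. It is {\em buildable} if it is simple, and either $|B|=1$ or $B$ can be partitioned into two nonempty buildable sets.

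The proof of the next result follows the construction of arboreal decompositions by Johnson, Robertson, Seymour and Thomas~\cite{JRST}.

\begin{thm}\label{build}
$V(L)$ is buildable.
\end{thm}
\Proof We write ``$Y$-block'' for ``$(Y,c)$-block''.

\claim{1}{If $|Y|\le 3c+3$, then every union of $Y$-blocks and vertices of $Y$ is simple.}

Deleting $Y$ leaves at most $k+3c+3$ intervals. For each two in different blocks, take a separating set of size at most $c$. The union of these sets and $Y$ is the separating set required. This proves (1).

\claim{2}{If $|Y|\le 2c+2$, then every $Y$-block $B$ is buildable.}

We use induction on $|B|$. Apply \ref{key} with $W=Y$, and add a vertex of $B$ to the resulting set. This gives $Y'$ with $|Y'|\le c+1$, such that every $Y'$-block contains at most $c+1$ vertices of $Y$. Now $B$ is partitioned into vertices of $Y'$ and $(Y\cup Y')$-blocks.

Let $B'$ be one of these blocks, and let $K$ be the $Y'$-block containing it. Put $Y''=Y'\cup(Y\cap K)$. Within $K$, deleting $Y''$ leaves the same intervals as deleting $Y\cup Y'$, and none of them is tied to an interval outside $K$. So $B'$ is a $Y''$-block. Since $|Y''|\le 2c+2$ and $|B'|<|B|$, it is buildable. Adding the parts of $B$ one at a time, and using (1) for $Y\cup Y'$, we deduce that $B$ is buildable. This proves (2).

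\medskip
Finally, $V(L)$ is a union of $\emptyset$-blocks, and we can add these one at a time in the same way. This proves \ref{build}.~\bbox

Now we can assemble $L$ from its buildable subsets. A dynamic program of this general shape, over regions crossed by few edges of a solution, is used for disjoint shortest paths in~\cite{LRS}.

\medskip
\noindent{\bf Proof of \ref{general}.}\ \ Let $n=|V(G)|$. Number the edges of $G$, and give the $j$th edge weight $1+2^{-j}$. Distinct sets of edges have distinct weights, and a set with fewer edges is lighter.

A {\em state} is a pair $(\sigma,D)$, where $\sigma$ is a set of at most $M$ ordered pairs of vertices, and $D$ is a union of $Z$-types for some $Z$ with $|Z|\le M$. The number of $Z$-types is bounded, and they can be computed by repeated refinement. So the states can be listed in polynomial time. A linkage {\em fits} $(\sigma,D)$ if all its vertices are in $D$, and $\sigma$ is the set of pairs $(\text{first vertex},\text{last vertex})$ of its members.

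For each state we store the lightest fitting linkage generated so far, if there is one. We begin by generating all one-vertex linkages, and then perform $n$ rounds. In each round we take every two vertex-disjoint stored linkages, and generate every linkage that can be made from their union by adding edges from last vertices to first vertices of its members. There are boundedly many for each pair, so the total time is polynomial. At the end we output the linkage stored for $(\{(s_1,t_1),\ldots,(s_k,t_k)\},V(G))$, or report that there is none.

Anything output is a solution. Conversely, suppose a solution exists, and let $L$ be the lightest one; it is a minimum linkage. For a simple set $B$, let $L[B]$ consist of the maximal intervals within $B$, and let $\sigma$ be the set of their pairs of ends. Let $Z$ separate $B$ from $V(L)\setminus B$, with $|Z|\le M$, and let $D$ be the union of the $Z$-types that meet $B$.

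Any linkage fitting $(\sigma,D)$ avoids $V(L)\setminus B$, and so can replace $L[B]$ in $L$. Hence $L[B]$ is the unique lightest linkage fitting this state. Once it has been generated, it is stored permanently. By induction on $|B|$, if $B$ is buildable then $L[B]$ is generated within $|B|$ rounds. By \ref{build}, $L$ is generated, and it is the output. This proves \ref{general}, and hence \ref{main}.~\bbox

\section{Two three-vertex paths}

Our gadget is a small version of the switch of~\cite{FHW}. To show that it works, we need only control the out-neighbours along one path and the in-neighbours along the other. This leaves us free to add many edges.

We reduce from a covering problem of a kind studied in~\cite{cover}. We are given an integer $T\ge1$ and a list of real intervals $[a_j,b_j]\subseteq[0,T]$ with integer ends, grouped into pairs. We must choose one interval from each pair so that the chosen intervals cover $[0,T]$.

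\begin{thm}\label{covering}
This covering problem is NP-complete.
\end{thm}
\Proof Satisfiability is NP-complete when each variable occurs twice unnegated and once negated (compare~\cite{Tovey}). Indeed, we can give each occurrence of a variable its own copy, link the copies by a cycle of implications, and then complement the copies whose original occurrence was negated.

Given such a formula, divide $[0,T]$ into an interval of length one for each clause, and an interval of length two for each variable. Make one pair for each occurrence of a variable $x$ in a clause. Its first member is the interval of the clause. Its second is the whole interval of $x$ for the negated occurrence, and a different half of that interval for each of the other two.

A satisfying assignment gives a cover: choose the first member exactly for the true occurrences. Conversely, given a cover, make $x$ true if the whole interval of $x$ is chosen. If it is not chosen, both halves are. So every occurrence whose first member is chosen is true, and every clause has such an occurrence. This proves \ref{covering}.~\bbox

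\noindent{\bf Proof of \ref{hard}.}\ \ The problem is in NP. Take an instance of the covering problem with $N\ge1$ pairs, and let $j'$ denote the index paired with $j$. Let $G$ have vertices $t$, $x_0,\ldots,x_N$, $y_0,\ldots,y_N$, and $z_j,u_j,w_j$ for each index $j$. Its edges are as follows:
\begin{itemize}
\item for each $j$ in the $i$th pair, the edges of the paths $x_{i-1}z_ju_jx_i$ and $y_iw_jz_{j'}y_{i-1}$;
\item $u_jw_j$ for each $j$; and $w_ju_h$ whenever $h\ne j$ and either $a_h\le b_j$ or $h=j'$;
\item $x_Nu_j$ when $a_j=0$, and $w_jt$ when $b_j=T$;
\item $x_ix_h$ and $y_hy_i$ when $h<i$;
\item all edges from $t$ to a vertex $x_i$, $y_i$ or $u_j$; all edges from a vertex $y_i$ to a vertex $x_h$ or $u_j$; and all edges from a vertex $w_j$ to a vertex $x_i$.
\end{itemize}
We ask for disjoint paths $P$ from $x_0$ to $t$ and $Q$ from $y_N$ to $y_0$.

\claim{1}{If $P,Q$ exist, then for $1\le i\le N$ there exists $j$ in the $i$th pair such that $P$ includes $x_{i-1}z_ju_jx_i$ and $Q$ includes $y_iw_jz_{j'}y_{i-1}$.}

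Suppose this holds for all smaller $i$. Then $P$ has passed through $x_0,\ldots,x_{i-1}$ in order, so its next vertex is $z_j$ for some $j$ in the $i$th pair. The in-neighbours of $y_{i-1}$ are $t,z_j,z_{j'}$ and $y_0,\ldots,y_{i-2}$. The first two are in $P$, and $y_0,\ldots,y_{i-2}$ are later in $Q$. So $z_{j'}$ precedes $y_{i-1}$ in $Q$.

The out-neighbours of $z_j$ are $y_{i-1},u_j$, and the in-neighbours of $z_{j'}$ are $x_{i-1},w_j$. So $P$ uses $z_ju_j$, and $Q$ uses $w_jz_{j'}$. Finally, the out-neighbours of $u_j$ are $w_j,x_i$, and the in-neighbours of $w_j$ are $u_j,y_i$. So $P$ uses $u_jx_i$, and $Q$ uses $y_iw_j$. This proves (1).

\claim{2}{The paths $P,Q$ exist if and only if the covering problem has a solution.}

Given $P,Q$, choose $j'$ from the $i$th pair, where $j$ is as in (1). After $x_N$, the only vertices available to $P$ are $t$ and the vertices $u_h,w_h$ with $h$ chosen. So $P$ continues $u_{h_1}w_{h_1}\cdots u_{h_s}w_{h_s}t$, where $h_1,\ldots,h_s$ are chosen indices. No two of these are paired, so $a_{h_1}=0$, each $a_{h_{i+1}}\le b_{h_i}$, and $b_{h_s}=T$. Thus the chosen intervals cover $[0,T]$.

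Conversely, given a solution, route $P$ and $Q$ as in (1) through the indices that are not chosen. Then complete $P$ using a minimal covering set of chosen intervals, from left to right. This proves (2).

\claim{3}{$G$ is $2K_{1,2}$-free.}

The set $K=\{t,x_0,\ldots,x_N,y_0,\ldots,y_N\}$ is a clique. Call a pair $\{u_h,w_j\}$ {\em regular} if $a_h\le b_j$; its two vertices are adjacent. No two regular pairs $\{u_h,w_j\}$, $\{u_f,w_g\}$ are anticomplete, for if $b_j\le b_g$, say, then $\{u_h,w_g\}$ is regular. No vertex of $K$ is anticomplete to a regular pair, since it is adjacent to all the vertices $u_j$ or to all the vertices $w_j$.

Every edge of $G\setminus K$ whose ends are not a regular pair lies in one of the disjoint triangles $\{z_j,u_j,w_{j'}\}$. So every induced $K_{1,2}$ contains a vertex of $K$ or a regular pair, and hence no two are anticomplete. This proves (3).

\medskip
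From (2), (3) and \ref{covering}, this proves \ref{hard}.~\bbox

Finally, let us see what this gives for $H$-free digraphs when $H$ is an arbitrary graph. The problem with $k=2$ is NP-complete if $H$ has a cycle, since we can subdivide all edges many times. It is also NP-complete if $H$ has an induced $K_{1,3}$. To see this, split vertices to make the maximum degree three, and subdivide each edge twice. Then at each vertex $v$ of degree three, add an edge from an out-neighbour of $v$ to an in-neighbour of $v$. No path between terminals can use such an edge, and the result is $K_{1,3}$-free.

So we may assume that every component of $H$ is a path. By \ref{main}, the problem is polynomial for all fixed $k$ if every component has at most two vertices. By \ref{hard}, it is NP-complete if two components have at least three vertices, or one has at least seven. This leaves the graphs $H$ in which one component is a path with three, four, five or six vertices, and all the others have at most two. We have not settled these four families.

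\end{document}
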